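\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\GL{\mathrm{GL}}
\def\U{\mathrm{U}}
\def\Sc{\mathcal{S}}
\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}
\def\cK{\mathcal{K}}
\def\cR{\mathcal{R}}
\def\cZ{\mathcal{Z}}
\def\Sf{\mathfrak{S}}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\def\bi{\mathbf{i}}
\def\bF{\mathbf{F}}
\def\1{\mathbf{1}}
\def\ve{\varepsilon}
\def\wh{\widehat}
\def\gr{\mathrm{gr}}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\title[Quaternion distinguished representations]{Quaternion distinguished representations of $\GL_{2m}$: non-generic representations and the $L^2$-spectrum}
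\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a quadratic extension $E/F$ of $p$-adic fields and the quaternion division algebra $D$ over $F$.
Suzuki proved that a generic representation of $\GL_{2m}(E)$ is $\GL_m(D)$-distinguished when it is the unstable base change of a parameter of $\U_{2m}$ for which a certain quadratic character $\eta$ is trivial, and observed that the converse fails.
We extend this theorem to all irreducible representations.
In particular, every $\GL_{2m}(F)$-distinguished irreducible representation with trivial $\eta$ is $\GL_m(D)$-distinguished.
We also prove the converse in the $L^2$ sense: the tempered parameters with trivial $\eta$ give exactly the spectral decomposition of $L^2(\GL_{2m}(E)/\GL_m(D))$.
\end{abstract}
\maketitle

\section*{Introduction}
Let $F$ be a $p$-adic field, $E$ a quadratic extension of $F$ and $D\supset E$ the quaternion division algebra over $F$.
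The group $G=\GL_{2m}(E)$ has the two symmetric subgroups $\GL_{2m}(F)$ and $H=\GL_m(D)$.
A representation of $G$ is \textit{distinguished} by one of them if it carries a nonzero linear form invariant under that subgroup.

The problem we study has a global origin.
According to Flicker and Rallis \cite{Fli}, periods over $\GL_{2m}$ detect the unstable base change from the quasi-split unitary group $\U_{2m}$.
Suzuki conjectured that periods over $\GL_m(D)$ detect the base change of those representations which are generic for two prescribed characters; see the introduction of \cite{Suz}.
A local-global criterion for these periods was recently proved by Matringe, Offen and Yang \cite{MOY}.

Locally, the two Whittaker data of $\U_{2m}$ are compared by a quadratic character $\eta$ of the component group of a parameter.
This leads to the following condition on an irreducible representation $\pi$ of $G$:
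\begin{itemize}
\item[(A)] $\pi$ is the unstable base change of an $L$-parameter of $\U_{2m}$ whose character $\eta$ is trivial.
\end{itemize}
Concretely, the parameter of $\pi$ is conjugate-orthogonal and has no conjugate-orthogonal irreducible summand of odd dimension.
The main theorem of \cite{Suz} says that a \textit{generic} $\pi$ satisfying (A) is $H$-distinguished.
The converse is false, even for tempered $\pi$.

Our first result drops genericity.
Put $\nu=|\det|_E$.
We call a cuspidal line $\{\rho\nu^j\,;\,j\in\Z\}$ \textit{odd} if it contains a conjugate-orthogonal supercuspidal representation of $\GL_d(E)$ with $d$ odd.
Every irreducible $\pi$ is uniquely a product $\pi_o\times\pi_e$, where the cuspidal support of $\pi_o$ lies on odd lines and that of $\pi_e$ avoids them.
Let $n_e$ be such that $\pi_e$ is a representation of $\GL_{n_e}(E)$.

\begin{thm}\label{thm:intro1}
Let $\pi$ be any irreducible representation of $G$ satisfying \textup{(A)}.
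Then $\pi$ is $\GL_m(D)$-distinguished if and only if $\pi_e$ is $\GL_{n_e}(F)$-distinguished.
In particular, $\pi$ is $\GL_m(D)$-distinguished in each of the following cases:
\begin{itemize}
\item[(1)] $\pi$ is $\GL_{2m}(F)$-distinguished;
\item[(2)] $\pi=\pi_o$.
\end{itemize}
\end{thm}

A generic representation is an unstable base change exactly when it is $\GL_{2m}(F)$-distinguished \cite{Mat11}.
So case (1) is the theorem of \cite{Suz} with the word ``generic'' removed.
Case (2) produces $H$-distinguished representations which are not $\GL_{2m}(F)$-distinguished.
By \cite[Corollary 5.3]{Suz}, there are no generic ones.
Proposition \ref{prop:sharp} shows that the hypotheses are sharp.

Our second result shows that (A) becomes necessary and sufficient in $L^2$.
Let $\Pi_{\mathrm{A}}$ be the set of irreducible tempered representations of $G$ satisfying (A), with its natural Lebesgue measure class $d\pi$ (see section 7).

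\begin{thm}\label{thm:intro2}
There is an isomorphism of unitary representations
\[
L^2(\GL_{2m}(E)/\GL_m(D))\cong\int_{\Pi_{\mathrm{A}}}^{\oplus}\pi\,d\pi.
\]
An irreducible representation occurs discretely in this space if and only if it satisfies \textup{(A)} and the corresponding parameter of $\U_{2m}$ is discrete.
\end{thm}

Let us recall the closest earlier work.
For $\GL_n(F)$, distinguished unitary representations were classified by Matringe \cite{Mat14} and distinguished ladder representations by Gurevich \cite{Gur}.
Matringe \cite{Mat21} extended both results to division algebras of odd index, and noted that the answer for even index would look different.
For $H$, distinguished standard modules are classified in \cite[Theorem 4.6]{MOY}; the Archimedean case is in \cite{HP}.
Such a classification does not say whether the invariant form descends to the Langlands quotient, which is the difficulty in Theorem \ref{thm:intro1}.
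The model for Theorem \ref{thm:intro2} is the Plancherel formula of Beuzart-Plessis \cite{BP21} for $\GL_n(E)/\GL_n(F)$.
Comparing the two, $L^2(G/H)$ is isomorphic to the part of $L^2(G/\GL_{2m}(F))$ on which $\eta$ is trivial.

Three things are not done here.
We do not classify the $\GL_{n_e}(F)$-distinguished $\pi_e$.
We give no closed criterion for a non-generic $\pi$ with nontrivial $\eta$.
In Theorem \ref{thm:intro2} we determine the measure class and the multiplicity, but not an explicit density.

The paper is arranged as follows.
Sections 1 and 2 contain notation and known facts on distinction.
Section 3 recalls the affine Hecke algebra of a cuspidal line and its grading.
In section 4, we compute the Hecke module attached to $C_c^\infty(G/H)$.
In section 5, we grade this module and use the positivity of graded decomposition numbers to make invariant forms descend.
Section 6 determines the relative discrete series, and the last section proves the two theorems.

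\section{Preliminaries}
\subsection{Groups and representations}
Put $G_n=\GL_n(E)$.
Representations are smooth and complex, and a representation of $G_n$ has \textit{degree} $n$.
We write $i_P$ and $r_P$ for normalized parabolic induction and Jacquet functors, and also use the notation $\times$ for induction.
With $c$ the Galois conjugation, set $\pi^*=(\pi^c)^\vee$.
We call $\pi$ \textit{self-dual} if $\pi\cong\pi^*$.
Fix a character $\chi$ of $E^\times$ extending the quadratic character of $F^\times$ attached to $E$, and write $\chi\pi$ for the twist of $\pi$ by $\chi\circ\det$.

A \textit{line} is a set $\rho\nu^{\Z}$ with $\rho$ supercuspidal.
An irreducible representation is uniquely a product of irreducible representations supported on distinct lines.
A line stable under $*$ is uniquely of the form $\rho\nu^\Gamma$, where $\rho$ is self-dual and $\Gamma$ is $\Z$ or $\frac12+\Z$.
We denote generalized Steinberg representations by $\St_l(\rho)$.
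For $\delta$ square-integrable, the Speh representation $u(\delta,b)$ is the Langlands quotient of $\delta\nu^{(b-1)/2}\times\cdots\times\delta\nu^{(1-b)/2}$.

\subsection{Representations of $WD_E$}
The following facts can be found in \cite[\S1.1, Lemma 2.1, \S6]{Suz}.
The parameter of a self-dual square-integrable representation is either conjugate-orthogonal or conjugate-symplectic.
We apply these words to the representation as well.
Twisting by $\chi$ exchanges the two types, and $\St_l(\rho)$ has the type of $\rho$ exactly when $l$ is odd.

An irreducible representation of $G_{2m}$ is an unstable base change if and only if it is self-dual and each conjugate-symplectic irreducible summand of its parameter has even multiplicity.
In that case, $\eta$ is trivial if and only if each conjugate-orthogonal irreducible summand has even dimension.
For generic $\pi$, our condition (A) agrees with that of \cite[Theorem 6.2]{Suz}, by \cite[Remark 4.1]{Suz}.

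\section{Quaternion algebra and symmetric subgroups}
\subsection{Definitions}
We treat the two subgroups together.
Let $A$ be $F$ or $D$.
Set $H_n=\GL_n(F)$ if $A=F$, and $H_n=\GL_{n/2}(D)$ if $A=D$ and $n$ is even.
This is the fixed group of an involution $\sigma$ of $G_n$ which differs from $c$ by an inner automorphism.
Put $X_n=G_n/H_n$ and $\Sc_n=C_c^\infty(X_n)$.
We say \textit{$A$-distinguished} for $H_n$-distinguished.
If $A=D$ and $n$ is odd, we let $X_n$ be empty and call no representation $A$-distinguished.
For admissible $\pi$, duality and twisting by $\sigma$ give
\begin{equation}\label{eq:dual}
\Hom_{H_n}(\pi,\1)\cong\Hom_{G_n}(\Sc_n,\pi^\vee)\cong\Hom_{G_n}(\Sc_n,\pi^*).
\end{equation}

\subsection{Double coset decomposition}
We use the description of parabolic orbits in \cite{JLR, Mat11} for $A=F$ and in \cite{Mat17} for $A=D$; see also \cite[\S3.2]{Suz}.
Let $P$ be the standard parabolic subgroup of type $(n_1,\ldots,n_r)$, with Levi subgroup $L$.
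The $P$-orbits $\Omega_S$ on $X_n$ are indexed by the symmetric matrices $S=(s_{ij})$ of non-negative integers with row sums $n_i$, the diagonal entries being even if $A=D$.
The matrix records the relative position of a flag and its conjugate.
Thus $\dim\Omega_S$ is a constant plus the dimension of the Bruhat cell indexed by $S$.

The entries of $S$, read row by row, define a standard parabolic subgroup $P_S=L_SN_S$ contained in $P$.
The stabilizer of a base point of $\Omega_S$ projects onto $L_S^\sigma(N_S\cap L)\subset L$, where
\[
X_S=L_S/L_S^\sigma=\prod_iX_{s_{ii}}\times\prod_{i<j}G_{s_{ij}}.
\]
Here $G_{s_{ij}}\times G_{s_{ji}}$ acts on $G_{s_{ij}}$ by $(g,g')x=gx(g'^c)^{-1}$.
On $L_S^\sigma$, the modulus character of the stabilizer is the square root of that of $P_S$.
Integration along the unipotent radical of $P$ therefore gives the geometric lemma in the form
\begin{equation}\label{eq:geom}
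r_P\,C_c^\infty(\Omega_S)\cong i_{P_S\cap L}^{L}\,C_c^\infty(X_S).
\end{equation}

\subsection{Some results on distinguished representations}
We quote the following results.

\begin{thm}\label{thm:known}
\begin{itemize}
\item[(1)] \textup{(\cite[Theorem 1]{BP18}, \cite[Lemma 6.1, Remark 6.1]{Suz})}
An essentially square-integrable representation is $F$-distinguished if and only if it is conjugate-orthogonal.
It is $D$-distinguished if and only if it is conjugate-orthogonal of even degree.
\item[(2)] \textup{(\cite[Theorem 5.2]{Mat11}, \cite[Theorem 5.2]{Suz})}
An irreducible generic representation is $A$-distinguished if and only if its essentially square-integrable factors can be grouped into pairs $\{\delta,\delta^*\}$ and $A$-distinguished singletons.
\item[(3)] \textup{(\cite{Mat14})}
A product of Speh representations is $F$-distinguished if and only if it is self-dual and $\delta$ is $F$-distinguished for every factor $u(\delta,b)$ of odd multiplicity.
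\end{itemize}
\end{thm}

For $z$ in the Bernstein center of $G_n$, define $z^*$ by $z^*(\pi)=z(\pi^*)$.

\begin{lem}\label{lem:GK}
Let $\pi$ be irreducible.
\begin{itemize}
\item[(1)] The space $\Hom_{H_n}(\pi,\1)$ has dimension at most $1$, and it vanishes unless $\pi$ is self-dual.
\item[(2)] The representation $\pi\times\pi^*$ is $A$-distinguished.
\item[(3)] The elements $z$ and $z^*$ act in the same way on $\Sc_n$.
\end{itemize}
\end{lem}

\begin{proof}
For (1), see \cite[Propositions 11, 12]{Fli} and \cite[\S3.3]{Suz}.
By \cite[Theorem 2.8]{BD}, the open orbit gives a nonzero meromorphic family of invariant forms on $\pi\nu^s\times\pi^*\nu^{-s}$.
Its leading term at $s=0$ proves (2).

The map $\iota(g)=\sigma(g)^{-1}$ preserves every $H_n$-double coset (\cite[Proposition 10]{Fli}, \cite[Proposition 3.3]{Suz}).
By the theorem of Gelfand and Kazhdan \cite[\S6]{BZ}, it fixes every bi-$H_n$-invariant distribution.
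We apply this to $f\mapsto\int_{H_n}zf$.
Since $z(f\circ\iota)=(z^*f)\circ\iota$, we get $\int_{H_n}zf=\int_{H_n}z^*f$ for all $f\in C_c^\infty(G_n)$.
Using this for all translates of $f$ gives (3).
\end{proof}

\begin{lem}\label{lem:lines}
Let $\pi_1,\pi_2$ be irreducible and supported on disjoint sets of lines $\mathcal{L}_1,\mathcal{L}_2$.
\begin{itemize}
\item[(1)] If both sets are stable under $*$, then $\pi_1\times\pi_2$ is $A$-distinguished if and only if $\pi_1$ and $\pi_2$ are.
\item[(2)] If $\mathcal{L}_2=\mathcal{L}_1^*$, then $\pi_1\times\pi_2$ is $A$-distinguished if and only if $\pi_2\cong\pi_1^*$.
\end{itemize}
\end{lem}

\begin{proof}
Part (2) follows from Lemma \ref{lem:GK}.
For (1), by \eqref{eq:dual} we have to study maps $r_P\Sc_n\to\pi_1^*\boxtimes\pi_2^*$.
Suppose that a piece \eqref{eq:geom} with $s_{12}>0$ has a nonzero map to $\pi_1^*\boxtimes\pi_2^*$.
By second adjointness, $C_c^\infty(G_{s_{12}})$ has an irreducible quotient $\pi'\boxtimes\pi''$ with $\pi'$ supported on $\mathcal{L}_1$ and $\pi''$ on $\mathcal{L}_2$.
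This is impossible, as $\pi''\cong\pi'^*$.
So every map factors through the quotient $\Sc_{n_1}\boxtimes\Sc_{n_2}$ given by $s_{12}=0$.
\end{proof}

\section{Multisegments and Hecke algebras}
In sections 3--5, we fix a self-dual supercuspidal representation $\rho$ of $G_d$, a set $\Gamma\in\{\Z,\frac12+\Z\}$ and a multiset $\beta$ of $k$ elements of $\Gamma$.
Put $n=dk$.
Let $Q$ be the standard parabolic subgroup with Levi subgroup $T=G_d^k$.
Let $P_j\supset Q$ be obtained by merging the blocks $j$ and $j+1$.
We write $s_j$ for the simple reflections of $\Sf_k$, $\ell$ for the length function and $w_0$ for the longest element.

\subsection{The affine Hecke algebra}
The unramified twists of $\rho$ form a torus with coordinate $t(\rho\nu^x)=q_\rho^x$, for a suitable $q_\rho>1$.
Let $\Sigma$ be the projective generator for the inertial class of $\rho^{\boxtimes k}$ used in \cite{Hei}.
Its endomorphism ring is $R=\C[t_1^{\pm1},\ldots,t_k^{\pm1}]$.
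By \cite[7.7--7.9]{Hei}, the functor
\[
\bF(V)=\Hom_T(\Sigma,r_QV)=\Hom_{G_n}(i_{\overline{Q}}\Sigma,V)
\]
is an equivalence from the Bernstein block of $\rho\times\cdots\times\rho$ to the modules over the affine Hecke algebra $\cH$ of $\GL_k$ with parameter $q_\rho$.
It turns Jacquet functors into restriction to parabolic subalgebras, and hence induction into coinduction.

We realize $\cH$ as the subalgebra of $\mathrm{Frac}(R)\rtimes\Sf_k$ generated by $R$ and the elements
\[
\frac{t_j-q_\rho t_{j+1}}{t_j-t_{j+1}}\,(s_j-1),\hspace{10pt}1\leq j<k.
\]
The subalgebra $\cH_j$ attached to $P_j$ is generated by $R$ and the $j$-th element.
The center of $\cH$ is $\cZ=R^{\Sf_k}$, and $\cH$ is free of rank $(k!)^2$ over it.

A hat denotes completion at the point $\beta$ of $\Spec\cZ$.
An ordering $\bi=(i_1,\ldots,i_k)$ of $\beta$ is called a \textit{word}.
Then $\wh{R}=\prod_{\bi}\C[[y_1,\ldots,y_k]]e(\bi)$, where $t_p=q_\rho^{x_p}$ and $x_p=i_p+y_p$ on the factor $\bi$.
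Set
\[
a(u,v)=\delta_{u,v+1}-\delta_{u,v},\hspace{10pt}
\zeta_{pq}=\sum_{\bi}(y_p-y_q)^{a(i_p,i_q)}e(\bi),\hspace{10pt}
e_j=\sum_{i_j=i_{j+1}}e(\bi).
\]
The fraction displayed above is a unit of $\wh{R}$ times $\zeta_{j,j+1}$.
Hence $\wh{\cH}$ is generated by $\wh{R}$ and the elements
\[
\tau_j=\zeta_{j,j+1}(s_j-e_j),
\]
and $\wh{\cH}_j=\wh{R}\oplus\wh{R}\tau_j=\wh{R}\oplus\tau_j\wh{R}$.
In particular, $\wh{\cH}$ depends only on $\beta$.

Let $\cR$ be the subalgebra generated by the $e(\bi)$, $y_p$ and $\tau_j$.
This is the Khovanov--Lauda--Rouquier algebra of type $A_\infty$ in its polynomial representation; we have just recalled the isomorphism of \cite{BK, Rou}.
It is graded by
\[
\deg e(\bi)=0,\hspace{10pt}\deg y_p=2,\hspace{10pt}\deg\tau_je(\bi)=-(i_j,i_{j+1}),
\]
where $(u,v)=-a(u,v)-a(v,u)$.
We extend this pairing additively to segments.

\subsection{Multisegments}
A segment $\Delta=[a,b]\subset\Gamma$ has \textit{center} $(a+b)/2$ and dual $\Delta^*=[-b,-a]$.
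Put $\delta(\Delta)=\St_{b-a+1}(\rho\nu^{(a+b)/2})$.
The module $\bF(\delta(\Delta))$ is one-dimensional with word $(b,b-1,\ldots,a)$, and the $y_p$ and $\tau_j$ act on it by zero.

We order a multisegment $\fm=\Delta_1+\cdots+\Delta_r$ by increasing centers, and by length when centers are equal.
This is a convex order on segments.
The representation $\delta(\Delta_1)\times\cdots\times\delta(\Delta_r)$ has a unique irreducible subrepresentation $L(\fm)$, whose parameter is the sum of those of the $\delta(\Delta_a)$.
These exhaust the irreducible representations on the line $\rho\nu^\Gamma$, and $L(\fm)^*=L(\fm^*)$.
We also write $L(\fm)$ for $\bF(L(\fm))$.

Let $\nabla(\fm)=\bF(\delta(\Delta_1)\times\cdots\times\delta(\Delta_r))$.
It is coinduced from a one-dimensional module, so it comes with an evaluation map $\ev\colon\nabla(\fm)\to\C$.
Set
\[
\kappa(\fm)=\#\{a<b\,;\,\Delta_a=\Delta_b\},
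\]
and grade $\nabla(\fm)$ so that $\ev$ is supported in degree $-\kappa(\fm)$.
The symbol $\langle j\rangle$ raises degrees by $j$.

\begin{thm}\label{thm:positive}
The graded dimension of the socle $L(\fm)$ of $\nabla(\fm)$ is symmetric about degree $0$.
With these gradings on the simple modules, every graded composition factor of $\nabla(\fm)/L(\fm)$ is of the form $L(\fm')\langle j\rangle$ with $j<0$.
\end{thm}

This is the known positivity of graded decomposition numbers.
The graded dual of $\nabla(\fm)$ is the proper standard module of \cite{KR, BKM}, whose class is a dual PBW basis element.
The simple modules give the dual canonical basis by \cite{VV}.
The assertion is then Lusztig's triangularity \cite{Lus} between these bases; see also \cite{Kat}.

\section{The Schwartz space along a line}
Put $M=\bF(\Sc_n)$.
We define the \textit{sign} $\ve_A$ of the line $\rho\nu^\Gamma$ as follows.
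Take $\rho$ if $\Gamma=\Z$, and $\St_2(\rho)$ otherwise.
Then $\ve_A=+$ if this representation is $A$-distinguished, and $\ve_A=-$ if it is not.
We shall describe $\wh{M}$ in terms of $\beta$ and $\ve_A$.

\subsection{The orbit filtration}
For a locally closed $Q$-stable subset $U$ of $X_n$, put $M(U)=\Hom_T(\Sigma,r_QC_c^\infty(U))$.
An open subset and its complement give a short exact sequence.
If $U$ is $P_j$-stable, $M(U)$ is an $\cH_j$-module.

By \eqref{eq:geom} and cuspidality, a $Q$-orbit contributes only if its matrix is $d$ times the permutation matrix of an involution $w\in\Sf_k$.
Denote this orbit by $\Omega_w$ and put $M_w=M(\Omega_w)$.
The dimension of $\Omega_w$ is a strictly increasing function of $\ell(w)$.

The module $M_w$ is a tensor product over the cycles of $w$.
A $2$-cycle $(p,q)$ contributes the module attached to $C_c^\infty(G_d)$.
It is finitely generated and killed by $t_pt_q-1$, and its fibers on $\{t_pt_q=1\}$ are one-dimensional by Schur's lemma.
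So it is a line bundle on this torus.
A fixed point $p$ contributes the module attached to $\Sc_d$.
By Lemma \ref{lem:GK}, this is the ring of functions on the set of $A$-distinguished points among $t_p=\pm1$.

Let $\cO_w$ be the quotient of $\wh{R}$ by the elements $x_p+x_{w(p)}$.
It is a product of power series rings indexed by the words with $\bi\circ w=-\bi$.
We have shown that $\wh{M}_w\cong\cO_w$ if $w$ has no fixed point or $\rho$ is $A$-distinguished, and that $\wh{M}_w=0$ otherwise.
Hence $\wh{M}=0$ unless
\begin{equation}\label{eq:nonzero}
\beta=-\beta,\hspace{10pt}\text{and $k$ is even or $\ve_A=+$}.
\end{equation}
We assume \eqref{eq:nonzero} until the end of the proof of Proposition \ref{prop:model}.

\begin{lem}\label{lem:rankone}
Let $\Omega$ be a $P_j$-orbit containing some $\Omega_w$, and take such a $w$ of maximal length.
Then $\Omega_w$ is open and dense in $\Omega$, and one of the following holds.
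\begin{itemize}
\item[(a)] The involutions occurring in $\Omega$ are $w$ and $s_jws_j$, the latter has length $\ell(w)-2$, and $\cH_j\otimes_RM_w\to M(\Omega)$ is bijective.
\item[(b)] We have $w(j)=j+1$, and $M(\Omega)$ is the tensor product of the module $M$ for $k=2$ with the factors attached to the other cycles of $w$.
The submodule $M_w$ comes from the open orbit for $k=2$.
\end{itemize}
\end{lem}

\begin{proof}
The element $w$ indexes the open Bruhat cell of $P_jwP_j$, so the other $Q$-orbits in $\Omega$ have smaller dimension.
If $w$ commutes with $s_j$, the matrix of $\Omega$ has the diagonal entry $2d$, and (b) is \eqref{eq:geom}.

Otherwise, let $L_j$ be the Levi subgroup of $P_j$.
By \eqref{eq:geom}, $r_{P_j}C_c^\infty(\Omega)$ is induced from $Q\cap L_j$.
We may rewrite it as $i_{\overline{Q}\cap L_j}V$ for a representation $V$ of $T$.
The orbits $\Omega_w$ and $\Omega_{s_jws_j}$ lie over the open and the closed Bruhat cell of $L_j/(Q\cap L_j)$.
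The inclusion of the open cell is the unit $V\to r_{Q\cap L_j}i_{\overline{Q}\cap L_j}V$ of second adjointness.
It induces a map
\[
\cH_j\otimes_R\Hom_T(\Sigma,V)\to\Hom_{L_j}(i_{\overline{Q}\cap L_j}\Sigma,\,i_{\overline{Q}\cap L_j}V).
\]
This is bijective for $V=\Sigma$.
Both sides are right exact in $V$ and commute with direct sums, so it is always bijective.
\end{proof}

Put $h=\lfloor k/2\rfloor$ and $p'=k+1-p$.
The involution $*$ acts on the smooth variety $\Spec\cZ$ by $t_p\mapsto t_p^{-1}$, and its fixed scheme is smooth.
Let $Y$ be the component containing $\beta$.
It consists of the multisets which are stable under inversion and have product $1$.
Thus $Y$ is the image of the torus given by $t_pt_{p'}=1$, with $t_{h+1}=1$ if $k$ is odd.
Let $\Lambda$ be the completed local ring of $Y$ at $\beta$ and $K$ its field of fractions.

\begin{lem}\label{lem:torsion}
The module $\wh{M}$ is a finitely generated torsion-free $\Lambda$-module.
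\end{lem}

\begin{proof}
By Lemma \ref{lem:GK} (3), $M$ is a module over the fixed scheme.
Let $M'$ be its summand on $Y$.
The filtration shows that $M'$ is finitely generated, and $M_{w_0}$ shows that its support is $Y$.
Each associated subvariety of $M'$ is the image of a component of the support of some $M_w$.
At a general point of such a component, no ratio $t_p/t_q$ equals $q_\rho$.
Hence each associated subvariety contains a point $y$ at which the induced representation is irreducible.

At such a point, the fiber of $\cH$ has a simple module of dimension $k!$.
So the completion of $\cH$ at $y$ is a matrix algebra over its center.
The completion of $M'$ is therefore a sum of $k!$ copies of a module $N$ over the completed local ring of $Y$ at $y$.
By Lemma \ref{lem:GK} (1), $N$ is cyclic.
Since it has full support and the ring is a domain, it is free.
Thus $Y$ is the only associated subvariety.
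It follows that $M'$ embeds in a free module over $Y$, and this persists after completion.
\end{proof}

\subsection{An explicit model}
Let $K_w$ be the total ring of fractions of $\cO_w$.
At the generic point of $Y$ the $k$ coordinates are distinct.
Hence
\[
\cK=\wh{R}\otimes_{\wh{\cZ}}K=\prod_{w\text{ conjugate to }w_0}K_w
\]
is a Galois $K$-algebra with group $\Sf_k$, in which all the $\zeta_{pq}$ are units.
So $\wh{\cH}\otimes K=\cK\rtimes\Sf_k=\End_K(\cK)$.
By the filtration, $\wh{M}\otimes K$ has dimension $k!$ over $K$.
Lemma \ref{lem:torsion} now gives an $\wh{\cH}$-linear embedding
\[
\wh{M}\subset\cK,
\]
unique up to $K^\times$.
For $w$ conjugate to $w_0$, projection to $K_w$ identifies the subquotient $\wh{M}_w$ with a fractional ideal of $\cO_w$.
In case (a) of Lemma \ref{lem:rankone}, we get
\begin{equation}\label{eq:R1}
\wh{M}_{s_jws_j}=\zeta_{j,j+1}\,s_j(\wh{M}_w).
\end{equation}

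Define a function $\psi$ on the formal neighborhood of $\Gamma$ as follows.
If $\Gamma=\Z$ and $\ve_A=+$, put $\psi(x)=x$ near $0$.
If $\Gamma=\frac12+\Z$ and $\ve_A=-$, put $\psi(x)=x-\frac12$ near $\frac12$.
At all other points, and in the other two cases, put $\psi=1$.
Write $\cO=\cO_{w_0}$ and set
\[
\gamma=\prod_{p<q<p'}\zeta_{pq}\cdot\prod_{p=1}^h\psi(x_p)\in K_{w_0}.
\]
We regard $\gamma$ as an element of $\cK$ whose other components are zero.

The centralizer $W$ of $w_0$ is a hyperoctahedral group, and $K_{w_0}^W=K$.
Its Coxeter generators are $b_j=s_js_{k-j}$ for $j<h$, and the transposition $b_h=(h,h')$.
In $K_{w_0}$ we have $\zeta_{pq}=\zeta_{q'p'}$ and $e_j=e_{k-j}$.
For $j<h$, the element $b_j$ therefore permutes the factors of $\gamma$ other than $\zeta_{j,j+1}$, so that $\zeta_{j,j+1}b_j(\gamma)=\zeta_{j+1,j}\gamma$.
Applying $s_{k-j}$ to this identity, we obtain
\begin{equation}\label{eq:mirror}
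\tau_j\gamma=\tau_{k-j}\gamma,\hspace{10pt}1\leq j<h.
\end{equation}

\begin{prop}\label{prop:model}
The embedding can be chosen so that $\wh{M}_{w_0}=\cO\gamma$ and $\wh{M}=\wh{\cH}\gamma$.
\end{prop}

\begin{proof}
The case $k=1$ is trivial.

\underline{Step 1.}\hspace{3pt}
Suppose $k=2$ and $\beta=\{a,-a\}$ with $a\geq0$.
Put $x=x_1$.
Here $\cK=K_{w_0}$, so $\wh{M}=f\cO$ for some $f$.

If $a=0$, then $\cO=\C[[x]]$, $K=\C((x^2))$ and $\tau_1=(2x)^{-1}(s_1-1)$.
Stability under $\tau_1$ forces $f$ to have even order, so we may take $f=1$.
By the filtration, $\wh{M}_{w_0}$ has colength $1$ if $\ve_A=+$ and colength $0$ otherwise.
Thus it is $\psi(x)\cO$.
It generates $\wh{M}$, since $\tau_1x=-1$.

If $a>0$, then $\wh{M}_{w_0}=\wh{M}$ and $\cO=\C[[x-a]]\times\C[[x+a]]$.
We may take $f=((x-a)^e,1)$.
Stability under $\tau_1=\zeta_{12}s_1$ gives $e=0$, except that $e=1$ is also possible for $a=\frac12$.
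For $a=\frac12$, the module $\bF(\St_2(\rho))$ is a quotient of $\wh{M}$ exactly when $\tau_1$ does not map the second factor onto the first, that is, when $e=0$.
So $f=\psi(x)$ in every case.

For general $k$, Lemma \ref{lem:rankone} (b) now gives the following.
If $w$ is conjugate to $w_0$ and $w(j)=j+1$, then
\begin{equation}\label{eq:R2}
\wh{M}_w=v\,\psi(x_j)\,\cO_w\hspace{10pt}\text{for some $s_j$-invariant $v\in K_w^\times$}.
\end{equation}
Indeed, two $\wh{\cH}_j$-linear identifications of $\wh{M}(\Omega)\otimes K$ with $K_w$ differ by such a $v$.

\underline{Step 2.}\hspace{3pt}
We show that $\wh{M}_{w_0}$ generates $\wh{M}$.
By Lemma \ref{lem:rankone} and Step 1, for each $P_j$-orbit $\Omega$, the $\wh{\cH}_j$-module $\wh{M}(\Omega)$ is generated by the contribution of the dense $Q$-orbit.
An open $Q$-stable set $U$ which meets $\Omega$ contains that orbit.
Filtering $P_jU$ by $P_j$-orbits, we get $\wh{M}(P_jU)=\wh{\cH}_j\wh{M}(U)$.
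As the $P_j$ generate $G_n$, we reach $X_n$ from $\Omega_{w_0}$ in finitely many such steps.

\underline{Step 3.}\hspace{3pt}
Write $\wh{M}_{w_0}=\cO g$ and $g=u\gamma$ with $u\in K_{w_0}^\times$.
We claim that, for $1\leq j\leq h$,
\begin{equation}\label{eq:cocycle}
b_j(u)/u\in\cO^\times,\hspace{10pt}\text{with value $1$ at each word fixed by $b_j$}.
\end{equation}
This certainly holds if $u$ is a unit of $\cO$ times a $b_j$-invariant element.

Let $j<h$.
The open orbits of $P_j$ and $P_{k-j}$ contain the same two involutions, namely $w_0$ and $w_1=s_jw_0s_j=s_{k-j}w_0s_{k-j}$.
So they define the same submodule of $\wh{M}$:
\[
\wh{R}g+\wh{R}\tau_jg=\wh{R}g+\wh{R}\tau_{k-j}g.
\]
Write $\tau_jg=f\tau_{k-j}g+f'g$ with $f,f'\in\wh{R}$.
The image of $f$ in $\cO_{w_1}$ is a unit, because both $\tau_jg$ and $\tau_{k-j}g$ generate $\wh{M}_{w_1}$.
By \eqref{eq:mirror}, the components in $K_{w_1}$ give $s_j(u)=fs_{k-j}(u)$.
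Thus $b_j(u)/u=s_{k-j}(f)$ lies in $\cO^\times$.
At a word $\bi$ with $i_j=i_{j+1}$, the components in $K_{w_0}$ give $f-1=(y_j-y_{j+1})f'$.
Hence $f$ has value $1$ at $\bi$.
As $s_{k-j}$ fixes $\bi$, this proves \eqref{eq:cocycle}.

Let $j=h$ and $k=2h$.
Then $b_h=s_h$, and $\gamma/\psi(x_h)$ is $s_h$-invariant.
So \eqref{eq:cocycle} follows from \eqref{eq:R2}.

Let $j=h$ and $k=2h+1$.
Then $b_h=s_hs_{h+1}s_h$, and $w_1=s_hw_0s_h$ exchanges $h+1$ and $h+2$.
By \eqref{eq:R1}, $\wh{M}_{w_1}$ is generated by
\[
s_h(u)\cdot\psi(x_{h+1})\cdot\zeta_{h,h+1}\zeta_{h+1,h}\cdot\prod_{p<h}\Bigl(\psi(x_p)\prod_{p<q<p'}\zeta_{pq}\Bigr).
\]
In $\cO_{w_1}$ we have $x_h=0$ and $x_{h+2}=-x_{h+1}$.
So $\zeta_{h,h+1}\zeta_{h+1,h}$ and the last product are $s_{h+1}$-invariant.
By \eqref{eq:R2}, $s_h(u)$ is a unit times an $s_{h+1}$-invariant element.
Applying $s_h$ gives \eqref{eq:cocycle}.

\underline{Step 4.}\hspace{3pt}
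By \eqref{eq:cocycle}, the cocycle $c_b=b(u)/u$ of $W$ takes values in $\cO^\times$.
The group $W$ permutes the words of $\cO$ transitively.
Take the one with $i_1\geq\cdots\geq i_h\geq0$.
Its stabilizer $W_{\bi}$ is generated by some of the $b_j$, so $c_b(\bi)=1$ for all $b\in W_{\bi}$.
Put $v=\sum_{b\in W}b(ue(\bi))\in K$.
Then $v/u=\sum_bc_be(b\bi)$ lies in $\cO$, and its value at $b\bi$ is $|W_{\bi}|c_b(b\bi)\neq0$.
Hence $u\in K^\times\cO^\times$.
Rescaling the embedding and using Step 2, we finish the proof.
\end{proof}

\begin{cor}\label{cor:compare}
Let $\pi$ be irreducible.
Then $\pi_e$ is $D$-distinguished if and only if it is $F$-distinguished, and $\pi_o$ is $D$-distinguished if and only if $\chi\pi_o$ is $F$-distinguished.
\end{cor}

\begin{proof}
By Lemma \ref{lem:lines}, we may assume that $\pi=L(\fm)$ lies on one line stable under $*$.
It is $A$-distinguished if and only if $\Hom_{\wh{\cH}}(\wh{M},L(\fm^*))\neq0$.
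By \eqref{eq:nonzero} and Proposition \ref{prop:model}, this depends only on $\fm$ and $\ve_A$.
By Theorem \ref{thm:known} (1), $\ve_D=\ve_F$ unless the line is odd.
An odd line has $\ve_D=-$, and its twist by $\chi$ has $\ve_F=-$.
\end{proof}

\section{Distinguished representations on odd lines}
In this section, we assume $\Gamma=\Z$ and $\ve_A=-$.
This covers the odd lines for $A=D$.
We prove the following result.

\begin{thm}\label{thm:odd}
Let $\fm=\fm^*$ be a multisegment containing no segment with $\Delta=\Delta^*$.
Then $L(\fm)$ is $A$-distinguished.
\end{thm}

Let $\beta=-\beta$ and $k=2h$.
Only involutions without fixed points contribute to $\wh{M}$, and $\psi=1$.
Put $M^{\gr}=\cR\gamma$, and let $m_0$ be the multiplicity of $0$ in $\beta$.
To a homogeneous rational function of degree $e$ in the $y_p$, lying in $e(\bi)K_w$, we assign the degree
\[
2e-\sum_{p<q}a(i_p,i_q)-\frac{m_0}{2}.
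\]
Then $\tau_je(\bi)$ changes degrees by $a(i_j,i_{j+1})+a(i_{j+1},i_j)$, in agreement with the grading of $\cR$.
The degree of $e(\bi)\gamma$ is $-\sum_{p\leq h}a(i_p,-i_p)-m_0/2$.
This is $0$, since $a(u,-u)=-\delta_{u,0}$ for integers $u$.

Thus $M^{\gr}$ is a graded $\cR$-module generated by $\gamma$ in degree $0$.
It is finitely generated over $\C[y_1,\ldots,y_k]$, and its completion is $\wh{M}$.
For a finite dimensional graded module $V$, we have
\[
\Hom_{\wh{\cH}}(\wh{M},V)=\Hom_{\cR}(M^{\gr},V),
\]
and this space is spanned by homogeneous maps.

Let $\mathcal{F}_l$ be the set of elements of $\wh{M}$ whose components in $K_w$ vanish whenever $\ell(w)<l$.
This is the filtration by the dimension of orbits, because every graded piece $\wh{M}_w$ of the latter embeds in $K_w$.
If $w$ has no fixed point and $w(j)<w(j+1)$, then $s_jws_j$ has length $\ell(w)+2$.
So we can define homogeneous elements $\gamma_w$ recursively by
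\[
\gamma_{w_0}=\gamma,\hspace{10pt}\gamma_w=\tau_j\gamma_{s_jws_j}\hspace{10pt}\text{for any chosen $j$ with $w(j)<w(j+1)$}.
\]
By induction and \eqref{eq:R1}, $\gamma_w$ lies in $\mathcal{F}_{\ell(w)}$.
Whatever choices are made, it generates the summand $\wh{M}_w$ of $\mathcal{F}_{\ell(w)}/\mathcal{F}_{\ell(w)+1}$.
For $\bi\circ w=-\bi$, we have
\begin{equation}\label{eq:degree}
\deg e(\bi)\gamma_w=-\frac12\sum_{p<q,\ w(p)<w(q)}(i_p,i_q).
\end{equation}
Indeed, each step of the recursion adds the two pairs $(j,j+1)$ and $(w(j),w(j+1))$ to the sum, and both have the value $(i_j,i_{j+1})$.

The key to Theorem \ref{thm:odd} is a degree bound which is uniform in the multisegment.
The first assertion below is analogous to the analysis of standard modules in \cite[\S3]{Gur}.

\begin{lem}\label{lem:key}
Let $\fm=\Delta_1+\cdots+\Delta_r$ be any multisegment with support $\beta$, and divide $\{1,\ldots,k\}$ into the corresponding blocks.
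Let $\Phi\colon M^{\gr}\to\nabla(\fm)$ be a nonzero homogeneous $\cR$-linear map.
\begin{itemize}
\item[(1)] There is a $w$ with $\ev\Phi(\gamma_w)\neq0$ which permutes the blocks by an involution $v$ satisfying $\Delta_{v(a)}=\Delta_a^*$.
\item[(2)] We have $\deg\Phi\leq0$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\bi$ be the concatenation of the decreasing words of the $\Delta_a$.
The linear form $f=\ev\circ\,\Phi$ on $\wh{M}$ is supported on $e(\bi)\wh{M}$.
It kills $y_p\wh{M}$ for all $p$, and it kills $\tau_j\wh{M}$ when $j$ and $j+1$ are in the same block.

Take the largest $l$ with $f(\mathcal{F}_l)\neq0$.
There is a $w$ of length $l$ such that $f(\gamma_w)\neq0$ for every choice of $\gamma_w$, and it satisfies $\bi\circ w=-\bi$.
If $w(j)<w(j+1)$ inside a block, we could choose $\gamma_w\in\tau_j\wh{M}$, which is impossible.
So $w$ is decreasing on each block.

Write $i_p=\lambda_p+\xi_p$, where $\lambda_p$ is the center of the segment of the block containing $p$.
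Since $\bi\circ w=-\bi$, we have
\[
0=\sum_pi_p(p+w(p))=\sum_p\lambda_p(p+w(p))+\sum_p\xi_p(p+w(p)).
\]
The sequence $\lambda_p$ is weakly increasing with sum $0$.
By the rearrangement inequality, the first sum on the right is at least $\sum_p\lambda_p(p+p')=0$.
On each block, $\xi_p$ is strictly decreasing with sum $0$, and $p+w(p)$ is weakly decreasing.
So the block contributes a non-negative amount to the second sum, and a positive amount unless $p+w(p)$ is constant on it.

It follows that $w(p+1)=w(p)-1$ whenever $p$ and $p+1$ are in one block.
In that case $i_{w(p)-1}=i_{w(p)}+1$.
The word $\bi$ never decreases from one block to the next, because the centers increase.
Hence $w(p)$ and $w(p+1)$ are in one block.
As $w$ is an involution, this proves (1).

Formula \eqref{eq:degree} becomes
\[
\deg e(\bi)\gamma_w=-\frac12\sum_{a<b,\ v(a)<v(b)}(\Delta_a,\Delta_b).
\]
Since $v$ changes the signs of the centers, $\Delta_a$ and $\Delta_b$ have the same center in every term.
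Then $(\Delta_a,\Delta_b)$ is $2$ if $\Delta_a=\Delta_b$, and $0$ otherwise.
So $\deg e(\bi)\gamma_w\geq-\kappa(\fm)$.
The element $\Phi(e(\bi)\gamma_w)$ is not killed by $\ev$, so it has degree $-\kappa(\fm)$.
This proves (2).
\end{proof}

\begin{lem}\label{lem:exist}
For $\fm$ as in Theorem \ref{thm:odd}, there is a nonzero $\cR$-linear map $M^{\gr}\to\nabla(\fm)$ of degree $0$.
\end{lem}

\begin{proof}
Write $\fm=\fn+\fn^*$, where $\fn$ consists of the segments with negative center.
We have $\kappa(\fm)=\kappa(\fn)+\kappa(\fn^*)$.
Hence the module $C$ coinduced from $L(\fn)\boxtimes L(\fn^*)$ is a graded submodule of $\nabla(\fm)$, without any shift.
By Lemma \ref{lem:GK} (2) and \eqref{eq:dual}, there is a nonzero homogeneous map $\Phi\colon M^{\gr}\to C$.
Let $\Phi'\colon M^{\gr}\to L(\fn)\boxtimes L(\fn^*)$ be its composite with evaluation.
It has the same degree as $\Phi$, and it commutes with the $e(\bi)$, the $y_p$ and the $\tau_j$ for $j\neq h$.

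The involution $w$ of Lemma \ref{lem:key} (1) exchanges the two halves of $\{1,\ldots,k\}$.
So $\gamma_w$ can be obtained from $\gamma$ by using only $\tau_j$ with $j<h$.
As $\Phi'(\gamma_w)\neq0$, the tensor $\xi=\Phi'(\gamma)$ is nonzero.
By \eqref{eq:mirror} and the definition of $\cO$, it satisfies
\[
\tau_j\xi=\tau_{k-j}\xi\hspace{5pt}(j<h),\hspace{10pt}y_p\xi=-y_{p'}\xi,
\]
\[
(e(i_1,\ldots,i_h)\otimes1)\xi=(1\otimes e(-i_h,\ldots,-i_1))\xi.
\]
Regard $\xi$ as a linear map from the dual space of $L(\fn^*)$ to $L(\fn)$.
These relations show that its image, and the image of its transpose, are submodules.
So $\xi$ is bijective.
It is homogeneous, and both graded dimensions are symmetric about $0$ by Theorem \ref{thm:positive}.
Therefore $\deg\xi=0$, that is, $\deg\Phi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
Take the map of Lemma \ref{lem:exist} and a graded simple quotient $L(\fm')\langle j\rangle$ of its image.
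We obtain a nonzero map $M^{\gr}\to L(\fm')\subset\nabla(\fm')$ of degree $-j$.
Lemma \ref{lem:key} (2), applied to $\fm'$, gives $j\geq0$.
By Theorem \ref{thm:positive}, this forces $\fm'=\fm$.
So $L(\fm)=L(\fm)^*$ is a quotient of $\Sc_n$, and we conclude by \eqref{eq:dual}.
\end{proof}

\section{Relative discrete series}
Now let $A=D$, $G=G_{2m}$ and $X=G/H$.
Since $E^\times/F^\times$ is compact, we need not fix a central character.
The $\sigma$-split parabolic subgroups $P$ of $G$ are those opposite to $\sigma(P)$.
Their types are $(n_1,\ldots,n_r,n_0,n_r,\ldots,n_1)$ with $n_0\geq0$ even.
For $L=P\cap\sigma(P)$, we have
\[
L/L^\sigma=G_{n_1}\times\cdots\times G_{n_r}\times X_{n_0}.
\]

Let $V$ be a representation of $G$ of finite length.
Consider all such $P$, and all irreducible subquotients of $r_PV$ of the form
\begin{equation}\label{eq:subq}
\pi_1\boxtimes\cdots\boxtimes\pi_r\boxtimes\pi_0\boxtimes\pi_r^*\boxtimes\cdots\boxtimes\pi_1^*.
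\end{equation}
These include all subquotients with a nonzero $L^\sigma$-invariant form.
For $1\leq j\leq r$, write the absolute value of the central character of $\pi_1\times\cdots\times\pi_j$ as $|\cdot|_E^{\mu_j}$.
We call the numbers $\mu_j$ the \textit{split exponents} of $V$.
If all irreducible subquotients of $V$ are tempered, they are non-negative by Casselman's criterion.

We use the following general results, specialized to $X$.
\begin{itemize}
\item[(L1)] The representation $L^2(X)$ is tempered, as for every Galois pair \cite{BP18}.
\item[(L2)] Let $\lambda\in\Hom_H(V,\1)$, and consider the functions $g\mapsto\lambda(g^{-1}v)$ on $X$.
If all split exponents are positive, they are square-integrable \cite{KT}.
If all split exponents are non-negative, they are tempered; their product with any smooth vector of an irreducible subrepresentation of $L^2(X)$ is then integrable \cite{DH}.
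\item[(L3)] The spectral measure class of $L^2(X)$ is that of $\bigoplus_Pi_P\,L^2_{\mathrm{disc}}(L/L^\sigma)$.
Here $L^2_{\mathrm{disc}}$ is the part which is discrete modulo the center of $L$.
This is contained in the Plancherel theorem of Delorme \cite{Del}, which follows the work of Sakellaridis and Venkatesh \cite{SV}.
\end{itemize}

\begin{prop}\label{prop:rds}
An irreducible representation occurs discretely in $L^2(X)$ if and only if it is a product of pairwise non-isomorphic conjugate-orthogonal square-integrable representations of even degree.
\end{prop}

\begin{proof}
Let $\pi=\delta_1\times\cdots\times\delta_l$ be such a product.
It is $H$-distinguished by Theorem \ref{thm:known}.
We check the criterion of \cite{KT}, as Smith \cite{Smi} does for $\GL_n(F)$.
Suppose $\mu_j=0$ for some subquotient \eqref{eq:subq}.
The cuspidal support of $\pi_1\times\cdots\times\pi_j$ is a union of upper parts of the segments of the $\delta_a$.
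A nonempty proper upper part has positive exponent.
So this support is that of $\prod_{a\in I}\delta_a$ for a nonempty set $I$.
In the same way, the support of $\pi_j^*\times\cdots\times\pi_1^*$ is that of $\prod_{a\in I'}\delta_a$ for a set $I'$ disjoint from $I$.
As the $\delta_a$ are self-dual, the two supports are equal.
A tempered representation is determined by its cuspidal support, so $I=I'$.
This is a contradiction.
By (L2), $\pi$ occurs discretely.

Conversely, let $\pi$ occur discretely.
By (L1) it is tempered, hence generic, and it is $H$-distinguished.
Suppose that it is not of the stated form.
By Theorem \ref{thm:known}, $\pi=\delta\times\pi_0\times\delta^*$ with $\delta$ square-integrable and $\pi_0$ tempered and $D$-distinguished.
Put $\pi_s=\delta\nu^s\times\pi_0\times\delta^*\nu^{-s}$.
By \cite[Theorem 2.8]{BD}, there is a nonzero meromorphic family of invariant forms $\lambda_s$ on $\pi_s$.
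Multiplying by a power of $s$, we may assume that it is holomorphic and nonzero at $s=0$.
By multiplicity one, $\lambda_0$ realizes $\pi$ in $L^2(X)$.

The cuspidal support of $\pi_s$ is not constant.
So there is a $z$ in the Bernstein center such that $z(\pi_s)$ vanishes at $s=0$ to a finite order $N\geq1$.
Let $V$ be the family $\pi_s$ taken modulo $s^{N+1}$.
All its irreducible subquotients are $\pi$, and $zV=s^NV\cong\pi$.
Applying $\lambda_s$ and taking the coefficient of $s^N$ gives an invariant form on $V$ which restricts to $\lambda_0$ on $s^NV$.
By (L2), we may pair the resulting functions on $X$ with $\pi\subset L^2(X)$.
This gives a $G$-map $V\to\pi$ which is nonzero on $zV$.
That is impossible, since $z$ kills $\pi$.
\end{proof}

\section{Main theorems}
\begin{proof}[Proof of Theorem \ref{thm:intro1}]
Let $\pi$ satisfy (A), and let $L(\fm)$ be its factor on an odd line $\rho\nu^{\Z}$.
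As $\pi$ is self-dual, $\fm=\fm^*$.
A segment $\Delta=\Delta^*$ of $\fm$ would give $\delta(\Delta)=\St_l(\rho)$ with $l$ odd.
Its parameter is conjugate-orthogonal of odd dimension, which (A) excludes.
So $L(\fm)$ is $D$-distinguished by Theorem \ref{thm:odd}.

By Lemma \ref{lem:lines}, $\pi_o$ is $D$-distinguished, and $\pi$ is $D$-distinguished if and only if $\pi_e$ is.
By Corollary \ref{cor:compare}, this holds if and only if $\pi_e$ is $F$-distinguished.
Case (2) is now immediate.
In case (1), $\pi_e$ is $F$-distinguished by Lemma \ref{lem:lines}.
\end{proof}

The tempered representations in the image of unstable base change form a countable union of families
\begin{equation}\label{eq:family}
\delta_1\nu^{it_1}\times\cdots\times\delta_r\nu^{it_r}\times\pi_0\times\delta_r^*\nu^{-it_r}\times\cdots\times\delta_1^*\nu^{-it_1},\hspace{10pt}t\in\mathbb{R}^r.
\end{equation}
Here the $\delta_j$ are square-integrable, and $\pi_0$ is a product of pairwise non-isomorphic conjugate-orthogonal square-integrable representations.
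The families with $r=0$ are points, and they correspond to the discrete parameters of $\U_{2m}$.
The measure class $d\pi$ is the sum of the images of the Lebesgue measure classes on the spaces $\mathbb{R}^r$.

\begin{proof}[Proof of Theorem \ref{thm:intro2}]
The part of $L^2(G_{n_j})$ which is discrete modulo the center is the direct integral of the representations $\delta\nu^{it}\boxtimes\delta^*\nu^{-it}$, with $\delta$ square-integrable.
By (L3) and Proposition \ref{prop:rds}, the spectral measure class of $L^2(X)$ is therefore the restriction of $d\pi$ to those families \eqref{eq:family} in which every factor of $\pi_0$ has even degree.
On such a family, (A) holds whenever no $\delta_j\nu^{it_j}$ is self-dual, hence almost everywhere.
On every other family, (A) holds nowhere.
So this measure class is the restriction of $d\pi$ to $\Pi_{\mathrm{A}}$.

The spectral multiplicity is almost everywhere bounded by $\dim\Hom_H(\pi,\1)$ \cite{Ber}, so it is $1$.
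The last assertion is Proposition \ref{prop:rds}.
\end{proof}

Finally, we show that Theorem \ref{thm:intro1} is sharp.
Call the sum of the odd-dimensional conjugate-orthogonal irreducible summands of a parameter its \textit{odd part}.
For a generic $F$-distinguished representation, Theorem \ref{thm:known} shows that $H$-distinction only requires even multiplicities in the odd part.
In general, no nonzero odd part is sufficient.

\begin{prop}\label{prop:sharp}
\begin{itemize}
\item[(1)] Every nonzero odd part of even dimension occurs for an irreducible unitary representation which is $F$-distinguished and not $D$-distinguished.
\item[(2)] Every line which is stable under $*$ and is not odd supports an irreducible unitary representation which satisfies \textup{(A)} and is not $D$-distinguished.
\end{itemize}
\end{prop}

\begin{proof}
(1) Let the summands correspond to $\delta_1,\ldots,\delta_r$, and put $\pi=\prod_ju(\delta_j,2j-1)$.
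It has the given odd part, and $\pi=\pi_o$.
Its Speh factors are distinct.
By Theorem \ref{thm:known} (3), $\pi$ is $F$-distinguished and $\chi\pi$ is not.
Now apply Corollary \ref{cor:compare}.

(2) Let $\delta$ be the one of $\rho$ and $\St_2(\rho)$ which lies on the line, and let $\delta'$ be the other.
Exactly one of them is conjugate-symplectic.
Take $\pi=\delta\times u(\delta,3)$ if it is $\delta$, and $\pi=u(\delta',2)$ if it is $\delta'$.
Then $\pi=\pi_e$ lies on the line and satisfies (A).
By Theorem \ref{thm:known} (3) it is not $F$-distinguished, so it is not $D$-distinguished.
\end{proof}

\begin{rem}
The Speh representation $u(\St_2(\1),2)$ of $\GL_4(E)$ lies on an odd line and satisfies (A).
So it is $\GL_2(D)$-distinguished, although it is not $\GL_4(F)$-distinguished.
\end{rem}

\begin{rem}
The counterexample to the converse in \cite{Suz} is $\delta\times\delta$, with $\delta$ conjugate-orthogonal of odd degree.
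It is the point $t=0$ of the family $\delta\nu^{it}\times\delta\nu^{-it}$.
So it lies in the support of $L^2(X)$, inside the null set on which (A) fails.
By Theorem \ref{thm:known} (2), the same is true of every tempered counterexample.
\end{rem}

\end{document}
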